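\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\AhA}{A\times\widehat{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Maximally localized windows: a short proof]{Maximally localized windows on locally compact Abelian groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The ambiguity function of a nonzero square integrable function on a locally compact Abelian group has support of measure at least $1$. Nicola proved that equality holds exactly for the multiples of translates of subcharacters of second degree, that the support is then a maximal compact open isotropic subgroup, and that the Gabor orthonormal bases with such a window correspond to the transversals of this subgroup. We give a short proof of these results, for arbitrary locally compact Abelian groups. An extremal window is shown to be continuous, and its eigenvalue equations, evaluated at a point, turn into the functional equation of a character of second degree. The assertion on the support comes from one application of the orthogonality relations. Neither a classification of isotropic subgroups nor an existence theorem for characters of second degree is needed.
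\end{abstract}

\maketitle

\section{Introduction}

Consider a locally compact Abelian (LCA) group $A$, its dual $\hA$, and the pairing $\langle x,\xi\rangle$ between them. Translations and time-frequency shifts act on $L^2(A)$ by
\[
T_xf(y)=f(y-x),\qquad \pi(x,\xi)f(y)=\langle y,\xi\rangle f(y-x),
\]
and the short-time Fourier transform of $f$ with window $g$ is
\[
V_gf(z)=\langle f,\pi(z)g\rangle_{L^2(A)},\qquad z\in\AhA .
\]
We call
\[
G_f=\{z\in\AhA:\ V_ff(z)\neq0\}
\]
the support of the ambiguity function $V_ff$. An elementary form of the uncertainty principle says that $|G_f|\geq1$ whenever $f\neq0$, and $f$ is called \emph{maximally localized} if $|G_f|=1$. Nicola determined these functions, first on finite cyclic groups \cite{cyclic} and then in general \cite[Theorem 4.5]{nicola}. With the terminology recalled in Sections \ref{sec prel} and \ref{sec sympl}, the result is the following (Theorem \ref{main} below).

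\medskip
{\it A function $f\in L^2(A)$ is maximally localized precisely when $G_f$ is a maximal compact open isotropic subgroup of $\AhA$, and precisely when $f$ is a nonzero multiple of a translate of a subcharacter of second degree. For such $f$, the normalized ambiguity function is itself a subcharacter of second degree.}
\medskip

This yields the description of the maximally localized Gabor orthonormal bases \cite[Corollary 6.2]{nicola} (Corollary \ref{cor basis} below).

\medskip
{\it For a maximally localized $f$ of norm $1$, the family $(\pi(z)f)_{z\in\Gamma}$ is an orthonormal basis of $L^2(A)$ precisely when $\Gamma$ meets every coset of $G_f$ exactly once.}
\medskip

The proof in \cite{nicola} builds a model for $f$ and then compares $f$ with it. The compact open subgroups of $\AhA$ are classified, and the maximal isotropic ones are singled out. This attaches to $G_f$ a subgroup $H\subset A$ and a symmetric homomorphism $H\to\widehat H$. An existence theorem of Igusa \cite{igusa} supplies a corresponding character of second degree. Its ambiguity function is computed and matched with $V_ff$ by extending a character from $G_f$ to $\AhA$. Finally, $f$ is recovered from its ambiguity function.

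The purpose of this note is to show that all these steps can be omitted. We start, as in \cite{cyclic,nicola}, from the fact that an extremal $f$ is an eigenfunction of $\pi(z)$ for every $z\in G_f$. Since $G_f$ is open, averaging these equations shows that $f$ is continuous, so they hold at every point. Translate and rescale $f$ so that $f(0)=1$. If $f(x)\neq0$, then $(x,\xi)\in G_f$ for some $\xi$, and the eigenvalue equation for $\pi(x,\xi)$ reads
\[
f(x+y)=f(x)f(y)\langle y,\xi\rangle,\qquad y\in A.
\]
This one identity shows both that $\{f\neq0\}$ is a subgroup and that $f$ is a character of second degree on it. Nothing about the structure of $G_f$ is used. That structure is obtained separately, from the fact that $|V_ff|^2$ is its own symplectic Fourier transform.

Let us indicate the related work and the origin of the ingredients. Since $\|V_ff\|_{L^4}^4$ is the eighth power of the Gowers norm $\|f\|_{U^3}$, the description of the extremal functions on second countable groups can also be deduced from the case $k=3$ of a theorem of Eisner and Tao \cite[Theorem 1.4]{eisner}. Their theorem covers all degrees and also near-extremizers. Its proof uses Fournier's analysis of Young's inequality \cite{fournier} to pass to a compact group, and then an induction on the degree. In quantum information theory the extremal functions are known as stabilizer states, and computing such a state from its eigenvalue equations is a familiar idea. See \cite{dehaene,hostens} for $A=\mathbb{Z}_d^n$, and \cite[Section 2]{castro} for the link with Lagrangian subspaces and the $U^3$ norm over $\mathbb{F}_2^n$. On LCA groups, a formula for the state in terms of its eigenvalues is given in \cite[Theorem 1.4]{stabilizer}, a paper which builds on the results of \cite{nicola}. The self-duality of $|V_ff|^2$ is classical in radar theory \cite{sussman}, and it has been used for uncertainty principles \cite{bonami} and for stabilizer testing \cite{gross}. What we contribute is the short argument assembled from these ideas. It uses no result of the papers just mentioned, and no countability assumption on $A$.

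Sections \ref{sec prel}--\ref{sec main} contain the proof of the main theorem. Its consequences for pairs of functions and for Gabor bases are derived in Sections \ref{sec stft} and \ref{sec basis}.

\section{Notation and preliminary results}\label{sec prel}

\subsection{Notation}
Group laws are written additively. The Haar measures of $A$ and $\hA$ are normalized to make the Fourier transform unitary, and $\AhA$ carries their Radon product. We write $|S|$ for the measure and $\chi_S$ for the indicator function of a set $S$, and $\|\cdot\|$ for the norm of $L^2(A)$. For $z=(x,\xi)$ and $w=(y,\eta)$ we put
\[
\sigma(z,w)=\langle y,\xi\rangle\overline{\langle x,\eta\rangle}.
\]

\subsection{Tools from harmonic and time-frequency analysis}
We use the following textbook facts; see \cite{folland}.
\begin{itemize}
\item[(i)] Nonempty open sets have positive Haar measure. In particular, continuous functions that agree almost everywhere agree everywhere.
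\item[(ii)] The Fourier transform is injective on $L^1(A)$.
\item[(iii)] The convolution of two functions in $L^2(A)$ is continuous.
\item[(iv)] A nontrivial character of a compact group has mean zero.
\item[(v)] An open subgroup $K$ of finite measure is compact. (If $U\subset K$ is a compact neighborhood of $0$, a maximal disjoint family of translates $a_j+U\subset K$ is finite, and the compact sets $a_j+U-U$ cover $K$.)
\end{itemize}

The unitary operators $\pi(z)$ depend strongly continuously on $z$, so $V_gf$ is continuous. By definition, $V_gf(x,\cdot)$ is the Fourier transform of $f\,\overline{T_xg}\in L^1(A)$. For $z=(x,\xi)$ and $w=(y,\eta)$ one checks that
\begin{equation}\label{eq product}
\pi(z)\pi(w)=\overline{\langle x,\eta\rangle}\,\pi(z+w)=\sigma(z,w)\,\pi(w)\pi(z),
\end{equation}
and therefore
\begin{equation}\label{eq cov}
V_{\pi(z)g}(\pi(z)f)(w)=\sigma(z,w)V_gf(w),\qquad
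|V_g(\pi(z)f)(w)|=|V_gf(w-z)|.
\end{equation}
We also need the orthogonality relations \cite{grochenig}
\begin{equation}\label{eq moyal}
\int_{\AhA}V_{g_1}f_1(w)\,\overline{V_{g_2}f_2(w)}\,dw=\langle f_1,f_2\rangle_{L^2(A)}\,\overline{\langle g_1,g_2\rangle_{L^2(A)}} .
\end{equation}
For continuous functions of compact support they follow from Plancherel's theorem in $\xi$ and an integration in $x$, and they extend to $L^2(A)$ by density.

The next statement is the standard uncertainty principle; cf.\ \cite[Theorem 2.2]{nicola}.

\begin{proposition}\label{pro up}
Let $\|f\|=\|g\|=1$ and $S=\{V_gf\neq0\}$. Then $|S|\geq1$, with equality if and only if $|V_gf|=1$ on $S$. Moreover,
\begin{equation}\label{eq cs}
|V_gf(z)|=1\quad\Longrightarrow\quad f=V_gf(z)\,\pi(z)g .
\end{equation}
\end{proposition}

\begin{proof}
The Cauchy--Schwarz inequality gives $|V_gf|\leq1$, and its equality case gives \eqref{eq cs}. By \eqref{eq moyal}, $|S|-1=\int_S(1-|V_gf|^2)$. The integrand is continuous and nonnegative on the open set $S$, so we conclude by (i).
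\end{proof}

\subsection{Characters of second degree}
Only the definition of this notion will be used. It is due to Weil \cite{weil}, and its localized form is taken from \cite{nicola}.

\begin{definition}
Let $H$ be a compact open subgroup of $A$. Let $\phi:H\to\widehat H$ be a continuous homomorphism which is symmetric, that is, $\langle y,\phi(x)\rangle=\langle x,\phi(y)\rangle$ for $x,y\in H$. A continuous function $h:A\to\C$ is a \emph{subcharacter of second degree} associated with $(H,\phi)$ if $|h|=\chi_H$ and
\begin{equation}\label{eq second}
h(x+y)=h(x)h(y)\langle y,\phi(x)\rangle,\qquad x,y\in H .
\end{equation}
\end{definition}

\section{A symplectic identity on $\AhA$}\label{sec sympl}

For any subset $E\subset\AhA$, let
\[
E^\sigma=\{z\in\AhA:\ \sigma(z,w)=1\ \text{for all } w\in E\}.
\]
This is a subgroup, because $\sigma$ is a bicharacter. We call $E$ \emph{isotropic} if $E\subset E^\sigma$. A \emph{maximal compact open isotropic subgroup} is one that is maximal, under inclusion, among the compact open isotropic subgroups.

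Applying \eqref{eq moyal} to the pairs $(\pi(z)f,\pi(z)g)$ and $(f,g)$, and using \eqref{eq cov}, we obtain
\begin{equation}\label{eq selfdual}
\int_{\AhA}\sigma(z,w)\,|V_gf(w)|^2\,dw=\overline{V_ff(z)}\,V_gg(z).
\end{equation}

\begin{proposition}\label{pro perp}
If $\|f\|=1$, then $\{z\in\AhA:\ |V_ff(z)|=1\}=G_f^\sigma$.
\end{proposition}

\begin{proof}
Take $g=f$ in \eqref{eq selfdual}, and subtract the result from the same identity at $z=0$. Taking real parts gives
\[
1-|V_ff(z)|^2=\int_{G_f}\bigl(1-\operatorname{Re}\sigma(z,w)\bigr)|V_ff(w)|^2\,dw .
\]
The integrand is continuous and nonnegative on the open set $G_f$. Hence the integral vanishes exactly when $\sigma(z,w)=1$ for all $w\in G_f$.
\end{proof}

\section{Extremal functions for the ambiguity function}\label{sec main}

We now prove \cite[Theorem 4.5]{nicola}.

\begin{theorem}\label{main}
For $f\in L^2(A)$ and $G=G_f$, the following conditions are equivalent.
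\begin{itemize}
\item[(a)] $|G|=1$.
\item[(b)] $G$ is a maximal compact open isotropic subgroup of $\AhA$.
\item[(c)] $f=c\,T_{x_0}h$, where $c\in\C\setminus\{0\}$, $x_0\in A$, and $h$ is a subcharacter of second degree of $A$.
\end{itemize}
When they hold, $\|f\|^{-2}V_ff$ is a subcharacter of second degree of $\AhA$, associated with $(G,\phi')$, where $\langle(x,\xi),\phi'(y,\eta)\rangle=\overline{\langle x,\eta\rangle}$.
\end{theorem}

\begin{proof}
All three conditions fail for $f=0$, so let $\|f\|=1$ and write $V=V_ff$. By Proposition \ref{pro up}, (a) means that $|V|=1$ on $G$, and it implies
\begin{equation}\label{eq eigen}
f=V(z)\,\pi(z)f,\qquad z\in G .
\end{equation}

\medskip
(a) $\Leftrightarrow$ (b). By Proposition \ref{pro perp}, $G^\sigma=\{|V|=1\}\subset G$. If (b) holds, then $G\subset G^\sigma$, so $|V|=1$ on $G$, which is (a). If (a) holds, then $G=G^\sigma$, so $G$ is an isotropic subgroup. It is open and of finite measure, hence compact by (v). It is maximal because an isotropic set containing $G$ lies in $G^\sigma=G$.

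\medskip
(a) $\Rightarrow$ (c). Since $G$ is open and contains $0$, there is a compact neighborhood $U$ of $0$ in $A$ with $U\times\{0\}\subset G$. Averaging the identities $f=V(x,0)T_xf$ over $x\in U$ gives $f=k*f$, with $k=|U|^{-1}V(\cdot,0)\chi_U$. By (iii) we may take $f$ continuous, and then \eqref{eq eigen} holds at every point of $A$.

Choose $x_0$ with $f(x_0)\neq0$, and set
\[
h(y)=f(x_0+y)/f(x_0),\qquad H=\{y\in A:\ h(y)\neq0\}.
\]
Let $x\in H$. The continuous function $f\,\overline{T_xf}$ is nonzero at $x_0+x$. By (ii), its Fourier transform $V(x,\cdot)$ is nonzero at some $\xi$, that is, $(x,\xi)\in G$. Evaluating \eqref{eq eigen} for $z=(x,\xi)$ at the point $x_0+x+y$ gives
\[
h(x+y)=\lambda\,h(y)\langle y,\xi\rangle,\qquad y\in A,
\]
where $\lambda=V(x,\xi)\langle x_0+x,\xi\rangle$ has modulus $1$. Taking $y=0$ shows that $\lambda=h(x)$. Thus $|h|=\chi_H$ and
\begin{equation}\label{eq key}
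h(x+y)=h(x)h(y)\langle y,\xi\rangle,\qquad y\in A .
\end{equation}

Taking $y\in H$ and $y=-x$ in \eqref{eq key}, we see that $H$ is a subgroup. It is open, and $|H|=\|h\|^2<\infty$, so it is compact by (v). With $\phi(x)=\xi|_H\in\widehat H$, equation \eqref{eq key} gives \eqref{eq second}. Finally,
\[
\langle y,\phi(x)\rangle=h(x+y)\overline{h(x)h(y)}
\]
is symmetric and jointly continuous on $H\times H$. Being a character in $y$, it is also one in $x$. So $\phi$ is a continuous symmetric homomorphism, and $f=f(x_0)T_{x_0}h$ is as in (c).

\medskip
(c) $\Rightarrow$ (a). By \eqref{eq cov}, translating $f$ does not change $|V|$, so we may assume $f=|H|^{-1/2}h$, with $h$ associated with $(H,\phi)$. If $x\notin H$, then $h\,\overline{T_xh}=0$ and $V(x,\cdot)=0$. If $x\in H$, then \eqref{eq second} gives $h(y)\overline{h(y-x)}=h(x)\langle y-x,\phi(x)\rangle$ for $y\in H$, and so
\[
|V(x,\xi)|=\Bigl|\frac1{|H|}\int_H\langle y,\phi(x)\rangle\overline{\langle y,\xi\rangle}\,dy\Bigr|.
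\]
By (iv), this equals $1$ if $\xi|_H=\phi(x)$ and $0$ otherwise. Hence $|V|=1$ on $G$, which is (a).

\medskip
For the last assertion, we already know that $|V|=\chi_G$. Let $z=(x,\xi)$ and $w=(y,\eta)$ belong to $G$. By \eqref{eq eigen} and \eqref{eq product},
\[
f=V(z)V(w)\,\pi(z)\pi(w)f=V(z)V(w)\overline{\langle x,\eta\rangle}\,\pi(z+w)f .
\]
Comparison with \eqref{eq eigen} at $z+w$ gives $V(z+w)=V(z)V(w)\overline{\langle x,\eta\rangle}$. The factor $\overline{\langle x,\eta\rangle}$ is a continuous bicharacter of $G$, and it is symmetric because $G$ is isotropic.
\end{proof}

\begin{remark}
The proof of {\rm(b)} $\Rightarrow$ {\rm(a)} uses only the inclusion $G\subset G^\sigma$. Thus a nonzero $f$ is maximally localized as soon as $G_f$ is an isotropic \emph{set}. The proof of {\rm(c)} $\Rightarrow$ {\rm(a)} also identifies the support as $G_f=\{(x,\xi):\ x\in H,\ \xi|_H=\phi(x)\}$.
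\end{remark}

\section{Extremal pairs for the short-time Fourier transform}\label{sec stft}

The same tools give the version for two functions, \cite[Theorem 5.2]{nicola}. The reduction to one function in the first paragraph of the proof is the one used there.

\begin{theorem}\label{thm pairs}
For $f,g\in L^2(A)$ and $S=\{V_gf\neq0\}$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $|S|=1$.
\item[(b)] $S$ is a coset of a maximal compact open isotropic subgroup.
\item[(c)] $f$ and $g$ are nonzero multiples of time-frequency shifts of one and the same subcharacter of second degree.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume $\|f\|=\|g\|=1$. If (a) holds and $z_0\in S$, then $f$ is a multiple of $\pi(z_0)g$ by Proposition \ref{pro up}, and $S=z_0+G_g$ by \eqref{eq cov}. Theorem \ref{main}, applied to $g$, now gives (b) and (c). If (c) holds with the subcharacter $h$, then $S$ is a translate of $G_h$ by \eqref{eq cov}, and (a) follows from Theorem \ref{main}.

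Suppose that $S=z_0+L$, with $L$ as in (b), and let $K=G_g^\sigma=\{|V_gg|=1\}$. For $z\in L^\sigma$, the function $\sigma(z,\cdot)$ is constant on $S$, so \eqref{eq selfdual} forces $|V_gg(z)|=1$. Hence $L\subset L^\sigma\subset K$. The subgroup $K$ is isotropic since $K\subset G_g$, and open since $L\subset K$. It is compact since $|K|\leq1$ by \eqref{eq moyal}. By maximality, $L=L^\sigma=K$. Then $K\subset G_g\subset K^\sigma=K$, so $G_g=L$, and $|S|=|L|=1$ by Theorem \ref{main}.
\end{proof}

\section{Gabor orthonormal bases}\label{sec basis}

We conclude with \cite[Corollary 6.2]{nicola}. The deduction from Theorem \ref{main} is essentially the original one.

\begin{corollary}\label{cor basis}
Let $f\in L^2(A)$ have norm $1$, and let $\Gamma\subset\AhA$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $|G_f|=1$, and the family $(\pi(z)f)_{z\in\Gamma}$ is an orthonormal basis of $L^2(A)$.
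\item[(b)] $f$ is a multiple of a translate of a subcharacter of second degree, and $\Gamma$ meets every coset of $G_f$ exactly once.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the two conditions on $f$ are equivalent. When they hold, $G_f$ is a subgroup, and \eqref{eq cov} gives
\[
|\langle\pi(z)f,\pi(w)f\rangle_{L^2(A)}|=\chi_{G_f}(w-z).
\]
So the line $\C\,\pi(z)f$ depends only on the coset $z+G_f$, and distinct cosets give orthogonal lines. A function $u$ orthogonal to all these lines has $V_fu=0$, hence $u=0$ by \eqref{eq moyal}. Thus $L^2(A)$ is the orthogonal sum of the lines, and $(\pi(z)f)_{z\in\Gamma}$ is an orthonormal basis exactly when $\Gamma$ selects each line once.
\end{proof}

\end{document}
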